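# Many self-dual counterexamples to Cohn's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist showed that for every prime p ≥ 11 there is an odd function on 𝔽_p which is not a multiple of a Dirichlet character, yet is unimodular off 0 together with its Fourier transform. We show that one can also impose the Gauss identity $\hat f=\varepsilon\bar f$. We then show that for almost all p the number of such functions exceeds every power of p, and that for a positive proportion of primes it exceeds $\exp(p^{1/61})$.

## 1. Introduction

Let p be an odd prime and put $\hat f(\xi)=p^{-1/2}\sum_x f(x)e^{2\pi i x\xi/p}$. A *Cohn function* is a function $f:\mathbb F_p\to\mathbb C$ with
$$f(0)=\hat f(0)=0,\qquad f(1)=1,\qquad |f|=|\hat f|=1\ \text{ on }\mathbb F_p^*.$$
Nontrivial Dirichlet characters are examples, and H. Cohn asked whether there are others. We call the others *counterexamples*.

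Characters have a stronger property. They are *self-dual*, meaning that $\hat f=\varepsilon\bar f$ for a constant ε of modulus 1. Let $\mathcal N(p)$ be the number of odd self-dual counterexamples.

### Previous results

- Biró [Bi] proved that there are finitely many Cohn functions for each p.
- Kurlberg [Ku] proved that no counterexample has all its nonzero values roots of unity. Hiary and Saraeb [HS] characterize characters by self-duality, again for root-of-unity values.
- Benoist [B, Theorem 1.2] proved that an odd counterexample exists for every p ≥ 11. He notes that there is no counterexample for p ≤ 7.
- Fallon and Iverson [FI] constructed explicit counterexamples for p ≡ 1 mod 6, p > 7. They also proved that every abelian group of odd order carries an odd self-dual Cohn function (a "con-eigenvector"). On 𝔽_p, characters already satisfy that statement. They found self-dual counterexamples numerically for 11 ≤ p < 1000.

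Benoist's method produces one orbit of counterexamples for each suitable pair (H, c), where H is a subgroup of $\mathbb F_p^*$ and c is a character of H [B, Proposition 3.4]. Together these orbits contain at most $p^{1+o(1)}$ functions. I know of no larger lower bound for any sequence of primes.

The exponential lower bound from Floer homology used in [B] needs transversality, and it fails without it. For example, fix z with |z| = 1 and $z^n\neq1$. The map $P(X)\mapsto P(zX)$ is unitary on polynomials of degree less than n. But a nonzero P and its image both have constant modulus on the n-th roots of unity only when P is a monomial.

### New results

**Theorem 1.** *For every prime p ≥ 11 there is an odd self-dual counterexample.*

This strengthens Benoist's theorem over its whole range. The case p ≡ 1 mod 6 may overlap with the explicit examples of [FI].

**Theorem 2.** *There are absolute constants c > 0 and $n_0$ with the following property. If p − 1 has an odd divisor n with $n_0\le n\le p^{1/12}$, then*
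$$\mathcal N(p)\ \ge\ \exp\!\big(c\,n^{1/5}(\log n)^{-3/2}\big).$$
*This many odd self-dual counterexamples lie within uniform distance $n^{-2/5}$ of a single Dirichlet character.*

**Corollary 3.**

(a) *For all sufficiently large y and all x ≥ y, we have $\mathcal N(p)\ge\exp(y^{1/6})$ for all but $O(\pi(x)\log y/\log x)$ primes p ≤ x. In particular, for any function ε(p) → 0, almost all primes satisfy $\mathcal N(p)\ge\exp(p^{\varepsilon(p)})$.*

(b) *The primes with $\mathcal N(p)\ge\exp(p^{1/61})$ have positive lower density among the primes.*

These bounds count distinct functions, without multiplicity. An equivalence class under dilation, conjugation and Fourier transform contains at most 4(p − 1) Cohn functions. So the number of inequivalent counterexamples is also superpolynomial for almost all p. In the other direction, $\mathcal N(p)<2^p$ by [B, Theorem 1.3].

Theorem 2 does not cover primes for which p − 1 has no suitable divisor, such as safe primes. For those I prove only Theorem 1.

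Theorem 2 uses no symplectic topology. Near a well-chosen character, the equations approximately split into many independent systems in three variables, like the resonant triads of nonlinear wave theory. Each system has four nonzero real solutions. We show that at least half of all their combinations can be corrected to exact solutions.

### Quoted results

Let $G(\chi)=\sum_x\chi(x)e^{2\pi ix/p}$ and $\gamma(\chi)=G(\chi)/\sqrt p$. For nontrivial χ we have $|\gamma(\chi)|=1$ and $\hat\chi=\gamma(\chi)\bar\chi$.

**(S) Stickelberger** [W, Proposition 6.13]. There are a prime 𝔓 above p in $\mathbb Q(\zeta_p,\zeta_{p-1})$ and a character ϖ of order p − 1 such that $v_{\mathfrak P}(G(\varpi^{-j}))=j$ for 0 < j < p − 1.

**(A) Alston–Amorim** [AA, Theorem 1.1]. If a Hamiltonian image of $\mathbb{RP}^k$ in $\mathbb{CP}^k$ meets the Clifford torus transversely, then it meets it in at least $2^{\lceil k/2\rceil}$ points. This applies in particular to unitary images.

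**(K) Katz** [K, Theorem 8.4.2]. Let $\eta_1,\dots,\eta_r,\rho_1,\dots,\rho_r$ be characters of $\mathbb F_p^*$ with $\eta_j\ne\rho_k$ for all j, k. For $t\in\mathbb F_p^*$, the hypergeometric sum
$$\mathrm{Hyp}(t)=\sum_{\substack{x,y\in(\mathbb F_p^*)^r\\ \prod x_j=t\prod y_j}}\ \prod_{j}\eta_j(x_j)\,\bar\rho_j(y_j)\,e^{2\pi i(x_j-y_j)/p}$$
satisfies $|\mathrm{Hyp}(t)|\le r\,p^{r-1/2}$.

Theorem 1 uses (S) and (A). Theorem 2 uses only (K).

## 2. The space of self-dual functions

Let n divide (p − 1)/2. Let ψ be a character of order n, which is then even, and let χ be an odd character. Give functions on $\mathbb F_p^*$ the mean-square inner product, and extend them by zero at 0. For $k\in\mathbb Z/n$ write
$$\omega_k=\frac{\gamma(\chi\psi^k)}{\gamma(\chi)}=e^{-2i\alpha_k},\qquad \alpha_k\in\mathbb R,\quad \alpha_0=0 .$$
Let V be the complex span of the n odd characters $\chi\psi^k$. Then
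$$\Lambda:=\{f\in V:\hat f=\gamma(\chi)\bar f\}=\operatorname{span}_{\mathbb R}\{e^{i\alpha_k}\chi\psi^k\}.\tag{1}$$
Thus the set $\mathbb P(\Lambda)\subset\mathbb P(V)$ of self-dual lines is a unitary image of $\mathbb{RP}^{n-1}$.

Define $\Phi([f])=|f|^2/\|f\|^2-1$. It takes values in the space E of real functions of mean zero on $\mathbb F_p^*/\ker\psi$, which has dimension n − 1. The zero set of Φ in ℙ(V) is a Clifford torus T, and Φ is a submersion along T.

So the self-dual Cohn functions in V correspond to the zeros of Φ on ℙ(Λ). Such a zero is nondegenerate exactly when ℙ(Λ) meets T transversely there.

The tangent vectors to ℙ(Λ) at [χ] are the functions χu with $u=\sum_{k\ne0}c_k\psi^k$ and $\bar c_k=\omega_kc_k$. The differential of Φ sends χu to 2 Re u. If Re u = 0, then $c_k=-\bar c_{-k}$ for all k, and hence $c_k=\omega_k\omega_{-k}c_k$. Therefore [χ] is nondegenerate provided that
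$$G(\chi\psi^k)\,G(\chi\psi^{-k})\ne G(\chi)^2\qquad\text{for all }k\ne0.\tag{2}$$
This is the criterion that appears in [B, §3.3]. The cases we need have a short proof.

**Lemma 4.** *Let χ be odd of order d ≥ 4, and let η be even of order d′ > 1. Suppose that d′ is an odd prime, or that d and d′ are both powers of 2. Then $G(\chi\eta)G(\chi\bar\eta)\ne G(\chi)^2$.*

*Proof.* Write $\chi=\varpi^{-(p-1)x}$ and $\eta=\varpi^{-(p-1)y}$ with $x,y\in\mathbb Q/\mathbb Z$. Suppose equality holds. Galois conjugation and (S) give
$$\{sx+sy\}+\{sx-sy\}=2\{sx\}\qquad\text{for all }s\text{ prime to }p-1,$$
where braces denote fractional parts.

We claim that ‖sy‖ < ‖sx‖, where ‖·‖ is the distance to ℤ. The two distances differ because $\chi\neq\eta^{\pm1}$. The identity is invariant under changing the sign of x or of y. If the claim failed, we could therefore assume 0 < {sx} < {sy} ≤ 1/2. The left side would then be 1 + 2{sx}, which is false.

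Averaging cos 2πsy > cos 2πsx over s gives $\mu(d')/\varphi(d')>\mu(d)/\varphi(d)$. This is false if d and d′ are powers of 2. It is also false if d′ is a prime dividing d.

Finally, suppose d′ is an odd prime not dividing d. The Chinese remainder theorem gives s with ‖sx‖ = 1/d ≤ 1/4 and ‖sy‖ = (d′ − 1)/(2d′) ≥ 1/3, contradicting the claim. ∎

## 3. Proof of Theorem 1

Every prime p ≥ 11 falls into one of three cases. In each case we choose V and suppose, for contradiction, that the n characters in V are the only zeros of Φ on ℙ(Λ).

**Case 1: p − 1 has an odd prime factor n with (p − 1)/n ≥ 4.** Take χ of order p − 1. Each $\chi\psi^k$ is faithful on ker ψ, so it has order at least 4. By Lemma 4, all n zeros are nondegenerate. But a smooth map from a closed (n − 1)-manifold to $\mathbb R^{n-1}$ takes each regular value an even number of times. Since n is odd, this is a contradiction.

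**Case 2: p − 1 is a power of 2.** Then p ≥ 17, and we take n = 8. By Lemma 4, ℙ(Λ) meets T transversely in 8 points. By (A) there must be at least 16.

**Case 3: p = 2n + 1 with n = 2m + 1 prime.** Here m = 2 or m ≥ 5. Take χ to be the Legendre symbol, so that γ(χ) = i and V is the space of all odd functions. The other 2m characters in V are nondegenerate zeros by Lemma 4. The zero [χ] is degenerate, and we treat it by adapting the argument of [B, §5].

The operator $Sf=-i\hat f$ is a real symmetric involution of V. Let $V_\pm$ be its eigenspaces on real odd functions. It fixes χ, and it has trace zero on the span of each pair of conjugate nonreal characters. Hence
$$\dim V_+=m+1,\qquad \dim V_-=m,\qquad \Lambda=V_+\oplus iV_- .$$
Let $P_-$ be the orthogonal projection onto $V_-$. Define a quadratic map $Q:V_-\to V_-$ by $Q(y)=P_-(\chi y^2)$.

*Step 1: Q(y) = 0 implies y = 0.* If Q(y) = 0, then $\chi y^2\in V_+$. Comparing Fourier transforms gives
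$$y*y=\chi*(\chi y^2).$$
Also y ⊥ χ, so the sum of y over the n nonzero squares vanishes.

We now follow [B, Lemma 5.3]. Extend the 2-adic valuation to ℂ. If y ≠ 0, scale it so that its values are integral and its reduction is nonzero. Evaluate the convolution identity at 2k ≠ 0 and reduce. This gives $y(k)^2\equiv y(2k)^2$, so $y(k)\equiv y(2k)$. Also $y(-k)\equiv y(k)$.

Since 2 and −1 generate $\mathbb F_p^*$, the reduction of y is constant there. The vanishing sum has an odd number of terms, so the constant is zero. This is a contradiction.

*Step 2: perturbation.* By Sard's theorem, choose $v\in V_-\setminus\{0\}$ such that v and −v are both regular values of Q. The points of $Q^{-1}(v)$ and of $i\,Q^{-1}(-v)$ are distinct nondegenerate complex solutions of Q = v. By Bézout's theorem there are at most $2^m$ of them. Changing the sign of v if necessary, we have
$$\#Q^{-1}(v)\le 2^{m-1}.$$

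Choose a real skew-symmetric operator X on V with Xχ = −v/2. For small s > 0 put $\Lambda_s=e^{sX}\Lambda$. Near [χ], parametrize $\mathbb P(\Lambda_s)$ by $f=e^{sX}(\chi+x+iy)$, with $x\in V_+\cap\chi^\perp$ and $y\in V_-$.

Let Π be the orthogonal projection onto $\chi^\perp$. The equation Φ = 0 is equivalent to $\Pi(\chi|f|^2)=0$, which reads
$$2x+\Pi\big(\chi(x^2+y^2)\big)-sv+O\big(s(s+\|x\|+\|y\|)\big)=0.\tag{3}$$

In a small fixed neighbourhood of the origin, (3) gives $\|x\|\ll\|y\|^2+s$. Its $V_-$-component and Step 1 give $\|y\|^2\ll s+\|x\|^2$. Hence every solution there has ‖x‖ ≪ s and ‖y‖ ≪ √s.

Substitute $s=\epsilon^2$, $x=\epsilon^2x'$, $y=\epsilon y'$ and divide by $\epsilon^2$. The equation extends smoothly to ϵ = 0, where it becomes
$$2x'+\Pi(\chi y'^2)=v .$$
This says that Q(y′) = v, and it determines x′ from y′. Its solutions are nondegenerate. By the bounds above and the implicit function theorem, (3) has exactly $\#Q^{-1}(v)$ solutions for small s, all nondegenerate.

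The other 2m zeros persist, and by compactness no further zeros appear. So $\mathbb P(\Lambda_s)$ meets T transversely in exactly $2m+\#Q^{-1}(v)$ points. For m ≥ 5 this number is at most $2m+2^{m-1}<2^m$, contradicting (A).

*Step 3: the case m = 2, that is, p = 11.* Here Q is the gradient of the binary cubic $C(y)=\frac13\langle\chi,y^3\rangle$. Let η have order 10. Then $V_-$ has a basis $y_1\in\operatorname{span}(\eta^{\pm1})$, $y_2\in\operatorname{span}(\eta^{\pm3})$. Since $\chi=\eta^5$, we have $C(y_1)=C(y_2)=0$.

So C is a product of three real linear forms, which are pairwise nonproportional by Step 1. It is therefore linearly equivalent to $\operatorname{Re}z^3$, and $\#Q^{-1}(v)=2$. Thus Φ has exactly six zeros on $\mathbb P(\Lambda_s)\cong\mathbb{RP}^4$.

Complex conjugation is an involution of $\mathbb P(\Lambda_s)$ preserving Φ. Its fixed set is $e^{sX}(\mathbb P(V_+)\cup\mathbb P(iV_-))$. This set has dimension at most 2 and contains none of the six zeros.

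By Sard's theorem, the preimage under Φ of a generic closed ray from 0 in $E\cong\mathbb R^4$ is a compact 1-manifold avoiding the fixed set. Its boundary consists of the six zeros. Its quotient by the involution is a compact 1-manifold with three boundary points, which is impossible. ∎

## 4. A character with many resonant triads

In §§4–5, n is a sufficiently large odd divisor of p − 1 with $n\le p^{1/12}$, and ψ has order n. Implied constants are absolute. Put
$$L=\log n,\qquad a=n^{-3/5}L^{-1/2},\qquad N=n^2a^3=n^{1/5}L^{-3/2}.$$

Each $\alpha_k$ is defined modulo π, and k ≠ −k for k ≠ 0. We can therefore choose the $\alpha_k$ so that
$$\delta_k:=\tfrac12(\alpha_k+\alpha_{-k})\in(-\tfrac\pi4,\tfrac\pi4].$$
Put $\phi_k=\frac12(\alpha_k-\alpha_{-k})$. Then
$$e^{-4i\delta_k}=\omega_k\omega_{-k},\qquad e^{-4i\phi_k}=\omega_k/\omega_{-k}.$$

Let Ω be the set of triples (j, k, l) of nonzero residues mod n with j + k + l = 0. A *triad* is a six-element set τ = {±j, ±k, ±l} with (j, k, l) ∈ Ω such that 2x ∉ τ for every x ∈ τ. There are ≍ n² triads.

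Since n is odd, $\Omega\cap\tau^3$ consists only of the permutations of ±(j, k, l). In particular $\theta_\tau=\phi_j+\phi_k+\phi_l$ is defined up to sign. Call τ *resonant* if
$$\delta_j,\delta_k,\delta_l\in[a,2a]\qquad\text{and}\qquad|\sin4\theta_\tau|\ge\tfrac12 .$$
Let 𝓡 be the set of resonant triads. Finally, put $w_k=1/|\delta_k|$ if $|\delta_k|\ge1/(nL)$, and $w_k=0$ otherwise.

All of these objects depend on χ. We now let χ be a uniformly random odd character.

**Lemma 5.**

(i) *For k ≠ 0, $\Pr(|\delta_k|\le 1/(nL))\ll1/(nL)$.*

(ii) *Each triad is resonant with probability ≍ a³.*

(iii) *Let $\pm k_1,\dots,\pm k_s,\pm l_1,\dots,\pm l_t$ be distinct nonzero residues, where 3s + 5t ≤ 23. Then*
$$\mathbb E\Big[\prod_{j\le s}\mathbf 1_{|\delta_{k_j}|\le2a}\prod_{j\le t}w_{l_j}\Big]\ll a^sL^t .$$

*Proof.* Let $q=(q_k)_{k\ne0}$ be a nonzero integer vector. After cancellation,
$$\prod_k\omega_k^{q_k}=\prod_{j=1}^r\gamma(\chi\eta_j)\,\overline{\gamma(\chi\rho_j)},$$
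where $1\le r\le\|q\|_1$ and no $\eta_j$ equals any $\rho_k$. Expand the Gauss sums and use $\mathbb E\,\chi(x)=\mathbf 1_{x=1}-\mathbf 1_{x=-1}$. By (K),
$$\Big|\mathbb E\prod_k\omega_k^{q_k}\Big|=p^{-r}\,|\mathrm{Hyp}(1)-\mathrm{Hyp}(-1)|\le 2\|q\|_1\,p^{-1/2}.\tag{4}$$

The indicator of an arc of length ρ has a smooth nonnegative majorant and a smooth nonnegative minorant, each with mean ≍ ρ and Fourier coefficients $c_q\ll\rho(1+\rho|q|)^{-3}$. Thus $\sum|c_q|\ll1$ and $\sum|qc_q|\ll1/\rho$.

Let $z_1,\dots,z_d$, with d ≤ 7, be monomials of bounded degree in the $\omega_k^{\pm1}$ whose exponent vectors are linearly independent. Take arcs of lengths $\rho_j\ge1/(nL)$, and evaluate the product of their majorants, or of their minorants, at $(z_1,\dots,z_d)$. By (4), the nonconstant Fourier terms contribute $O(nL/\sqrt p)=O(n^{-5}L)$ to the expectation. Hence
$$\Pr(\text{each }z_j\text{ lies in its arc})\asymp\prod\rho_j\qquad\text{whenever }\prod\rho_j\ge n^{-4.8}.\tag{5}$$

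Part (i) follows at once. For (ii), apply (5) to the three monomials $\omega_x\omega_{-x}$ with x = j, k, l, together with $e^{-4i\theta_\tau}$. Their exponent vectors are independent.

For (iii), use $w_l\le\sum_\rho(2/\rho)\mathbf 1_{|\delta_l|\le\rho}$, where ρ runs over the O(L) powers of 1/2 in [1/(nL), 1]. Estimate (5) applies to every resulting term, because $a^s(nL)^{-t}\ge n^{-4.6-o(1)}$. ∎

Define
$$U=\sum_{k\neq0}w_k,\qquad Z=\sum_{(j,k,l)\in\Omega}w_jw_kw_l,\qquad Y=\sum_{\tau\in\mathcal R}\ \sum_{\substack{(j,k,l)\in\Omega\setminus\tau^3\\ j\in\tau}}w_kw_l,$$
$$W=\sum_{\substack{\tau,\tau'\in\mathcal R\\ \text{equal or disjoint}}}\ \sum_{\substack{(j,k,l)\in\Omega\setminus\tau^3\\ j\in\tau,\ k\in\tau'}}w_l .$$

**Proposition 6.** *There is an odd character χ such that $|\delta_k|\ge1/(nL)$ for all k ≠ 0, the resonant triads are pairwise disjoint, and*
$$|\mathcal R|\asymp N,\qquad U\ll nL,\qquad Z\ll n^2L^3,\qquad Y\ll NnL^2,\qquad W\ll N^2L .$$

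*Proof.* We use Lemma 5 throughout. The condition on the $\delta_k$ fails with probability O(1/L).

There are O(n³) pairs of triads sharing exactly one pair ±k, and O(n²) sharing exactly two. So the expected number of intersecting pairs of distinct resonant triads is $O(n^3a^5+n^2a^4)=o(1)$.

It follows that $\mathbb E|\mathcal R|\asymp N$ and $\mathbb E|\mathcal R|^2\ll N^2$. By the Paley–Zygmund inequality, $|\mathcal R|\ge\frac12\mathbb E|\mathcal R|$ with probability bounded below by a positive absolute constant. By Markov's inequality with large constants, it remains to prove the stated upper bounds in expectation. The bound for U is immediate.

*The sum Z.* Triples with distinct entries contribute $O(n^2L^3)$. There are O(n) triples with exactly two equal entries, and O(1) with three. In these, bound each repeated factor by nL. They contribute $O(n\cdot nL\cdot L^2+(nL)^2L)=O(n^2L^3)$.

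*The sum Y.* Fix τ and j ∈ τ. For all but O(1) values of k, the residues k and l are distinct and lie outside τ. Each such term has expectation $O(a^3L^2)$. In each remaining term, at least one of k, l lies outside τ. Bounding the other weight by nL gives expectation $O(a^3nL^2)$. The total is $O(n^3a^3L^2)=O(NnL^2)$.

*The sum W.* Terms with τ = τ′ have l ∉ τ and contribute O(NL). Terms with τ, τ′ disjoint and l ∉ τ ∪ τ′ contribute $O(n^4a^6L)=O(N^2L)$.

Only O(n³) terms have τ, τ′ disjoint and l ∈ τ ∪ τ′, since one triad then determines an element of the other up to O(1) choices. In these terms $w_l\le1/a$, so they contribute $O(n^3a^5)=o(1)$. ∎

## 5. Proof of Theorem 2

Fix χ as in Proposition 6.

### The quadratic system

For each frequency 1 ≤ k ≤ (n − 1)/2, introduce two indices ν, called *soft* and *hard*, with
$$\text{soft:}\quad g_\nu=\sqrt2\,\operatorname{Im}(e^{i\phi_k}\psi^k),\quad\beta_\nu=\delta_k;$$
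$$\text{hard:}\quad g_\nu=\sqrt2\,\operatorname{Re}(e^{i\phi_k}\psi^k),\quad\beta_\nu=\delta_k-\tfrac\pi2 .$$
The $g_\nu$ form an orthonormal basis of E, and
$$ie^{i\beta_\nu}g_\nu=\big(e^{i\alpha_k}\psi^k\mp e^{i\alpha_{-k}}\psi^{-k}\big)/\sqrt2 ,$$
with the minus sign in the soft case.

For $t\in\mathbb R^{n-1}$ put $u=i\sum_\nu t_\nu e^{i\beta_\nu}g_\nu$. By (1), χ(1 + u) lies in Λ. Moreover,
$$|1+u|^2=1-\sum_\nu2\sin\beta_\nu\,t_\nu g_\nu+\sum_{\mu,\nu}\cos(\beta_\mu-\beta_\nu)\,t_\mu t_\nu\, g_\mu g_\nu .$$
Set
$$d_\lambda=2\sin\beta_\lambda,\qquad b_{\lambda\mu\nu}=\cos(\beta_\mu-\beta_\nu)\,\langle g_\lambda,g_\mu g_\nu\rangle .$$
Then |1 + u| is constant if and only if
$$d_\lambda t_\lambda=\sum_{\mu,\nu}b_{\lambda\mu\nu}t_\mu t_\nu\qquad\text{for all }\lambda.\tag{6}$$
Write (6) as Dt = B(t, t), with D diagonal and B symmetric bilinear.

We have $|b_{\lambda\mu\nu}|\le\sqrt2$. This coefficient vanishes unless the three frequencies, with suitable signs, form an element of Ω. If ν has frequency k, then $1/|d_\nu|\le w_k$. If ν is hard, then also $1/|d_\nu|\le1$.

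We use the norms
$$\|h\|_+^2=\sum_\nu|d_\nu|h_\nu^2,\qquad\|h\|_-^2=\sum_\nu h_\nu^2/|d_\nu| .$$
The map D is an isometry from the first norm to the second.

### The decoupled system

Each resonant triad has three soft indices, which we call *active*. Write $B=B_0+B_1$, where $B_0$ keeps exactly those coefficients for which (λ, μ, ν) is a permutation of the active indices of one resonant triad.

The resonant triads are disjoint. So the system $Dt=B_0(t,t)$ forces the inactive coordinates to vanish, and splits into one system for each resonant triad τ:
$$d_1t_1=c_1t_2t_3,\qquad d_2t_2=c_2t_1t_3,\qquad d_3t_3=c_3t_1t_2 .\tag{7}$$
Here $c_1=2\cos(\beta_2-\beta_3)\langle g_1,g_2g_3\rangle$, and similarly for $c_2$ and $c_3$.

Expanding the product of three sines gives $\langle g_1,g_2g_3\rangle=\pm\sin\theta_\tau/\sqrt2$. Also $|\sin\theta_\tau|\ge\frac14|\sin4\theta_\tau|\ge\frac18$. Hence the $c_j$ have a common sign and $|c_j|\asymp1$. The $d_j$ are positive and $d_j\asymp a$.

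Thus (7) has four real solutions with nonzero coordinates. They are given by $|t_1|=\sqrt{d_2d_3/(c_2c_3)}$ and its cyclic permutations, with $t_1t_2t_3$ having the sign of the $c_j$. Each has $|t_j|\asymp a$.

Choosing one of the four solutions for every resonant triad gives $4^{|\mathcal R|}$ solutions $t^0$ of $Dt=B_0(t,t)$.

Let $A=D-2B_0(t^0,\cdot)$. On inactive coordinates, A agrees with D. On a triad, (7) gives
$$(Ah)_1=d_1t^0_1\Big(\frac{h_1}{t^0_1}-\frac{h_2}{t^0_2}-\frac{h_3}{t^0_3}\Big),$$
and cyclically. The 3 × 3 matrix with diagonal entries 1 and other entries −1 is invertible. Therefore
$$\|A^{-1}h\|_+\ll\|h\|_- .\tag{8}$$

### Three estimates

First, the Cauchy–Schwarz inequality gives
$$\|B(h,h')\|_-\le\Big(\sum_{\lambda,\mu,\nu}\frac{b_{\lambda\mu\nu}^2}{|d_\lambda d_\mu d_\nu|}\Big)^{1/2}\|h\|_+\|h'\|_+\ll nL^{3/2}\,\|h\|_+\|h'\|_+ ,\tag{9}$$
because the sum is O(Z).

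Second, consider $B_1(t^0,\cdot)$. For given λ and ν, at most two active μ have $b_{\lambda\mu\nu}\neq0$. So the matrix entries of $B_1(t^0,\cdot)$ are O(a).

A nonzero coefficient of $B_1$ with μ active in τ is of one of two kinds. Either it comes from a triple in $\Omega\setminus\tau^3$, and is accounted for by Y. Or it comes from a triple in τ³, and then λ or ν is hard. There are O(1) coefficients of the second kind for each τ, and they have $1/|d_\lambda d_\nu|\le1/a$.

The squared Hilbert–Schmidt norm of $B_1(t^0,\cdot)$ is therefore
$$\ll a^2(Y+|\mathcal R|/a)\ll a^2NnL^2=L^{-1/2}.$$
Hence
$$\|B_1(t^0,h)\|_-\ll L^{-1/4}\|h\|_+ .\tag{10}$$

Third, we average $\|B_1(t^0,t^0)\|_-^2$ over the $4^{|\mathcal R|}$ choices of $t^0$. The sign changes within one triad form a group $(\mathbb Z/2)^2$, which acts on the three coordinates by its three nontrivial characters. It follows that the products $t^0_\mu t^0_\nu$, over unordered pairs of distinct active indices, have mean zero and are pairwise orthogonal.

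The squares $(t_\mu^0)^2$ do not depend on the choice. Since n is odd, at most one of them occurs in any given coordinate of $B_1(t^0,t^0)$.

So the mean square of coordinate λ is O(a⁴) times the number of nonzero coefficients $b_{\lambda\mu\nu}$ of $B_1$ with μ and ν active. Each such coefficient is accounted for by W, except for O(|𝓡|) coefficients in which λ is hard. The average of $\|B_1(t^0,t^0)\|_-^2$ is thus
$$\ll a^4(W+|\mathcal R|)\ll a^4N^2L=n^{-2}L^{-4}.$$
By Markov's inequality, at least half of the choices of $t^0$ satisfy
$$\|B_1(t^0,t^0)\|_-\ll n^{-1}L^{-2}.\tag{11}$$

### Correction to exact solutions

Fix $t^0$ satisfying (11). The vector $t=t^0+h$ solves (6) if and only if
$$h=A^{-1}\big(B_1(t^0,t^0)+2B_1(t^0,h)+B(h,h)\big).$$
Let C be a large absolute constant, and consider the ball $\|h\|_+\le Cn^{-1}L^{-2}$.

By (8) and (11), the right side at h = 0 has norm at most half the radius. By (8), (9) and (10), its Lipschitz constant on the ball is $O(L^{-1/4}+CL^{-1/2})$, which is less than 1/2 for large n. The contraction mapping theorem gives a solution h in the ball.

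On an active coordinate, $|h_\mu|\ll a^{-1/2}\|h\|_+\ll n^{-7/10}=o(a)$. So t has the same signs as $t^0$ on all active coordinates. Different choices of $t^0$ therefore give different solutions t, and all are nonzero.

For each such t put
$$f=\chi\,\frac{1+u}{1+u(1)} .$$
The function 1 + u has mean 1 and constant modulus, so f is well defined and determines u. The function f is odd, self-dual and unimodular off 0, so it is a Cohn function. It is not a character, because its expansion in characters has at least two nonzero terms.

We obtain at least $\frac12\,4^{|\mathcal R|}\ge\exp(cN)$ distinct odd self-dual counterexamples.

Finally,
$$\|u\|_\infty\ll\sum_\nu|t_\nu|\ll Na+U^{1/2}\|h\|_+\ll n^{-2/5}L^{-2}.$$
Hence $\|f-\chi\|_\infty\le n^{-2/5}$ for large n. ∎

## 6. Proof of Corollary 3

(a) We may assume $y\le x^{1/24}$. Let $\sqrt x<p\le x$. If p − 1 has a prime factor in $[y,x^{1/24}]$, then Theorem 2 gives $\mathcal N(p)\ge\exp(y^{1/6})$.

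The remaining primes in this range avoid the class 0 modulo every prime up to $x^{1/24}$, and the class 1 modulo every prime in $[y,x^{1/24}]$. By the standard upper bound sieve [HR, Theorem 2.2], their number is
$$\ll x\prod_{\ell<y}\Big(1-\frac1\ell\Big)\prod_{y\le\ell\le x^{1/24}}\Big(1-\frac2\ell\Big)\ll\frac{x\log y}{(\log x)^2}.$$
The primes $p\le\sqrt x$ are negligible. For the last assertion, take $y=x^\kappa$ with κ > 0 arbitrarily small.

(b) Fix κ with 5/61 < κ < 1/12. By the Bombieri–Vinogradov theorem, there are ≫ x/log x pairs of primes (p, ℓ) with
$$x/2<p\le x,\qquad x^\kappa\le\ell\le(x/2)^{1/12},\qquad \ell\mid p-1 .$$
Each p occurs in at most 12 pairs. Theorem 2 with n = ℓ gives $\mathcal N(p)\ge\exp(p^{1/61})$ for each such p, once x is large. ∎
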